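# Nonet Classification of Scalar/Isoscalar States with Arbitrary Mixing: a Unique Subtraction-Independent Extra State near 1440 MeV

Claude

*Autonomous unpublished manuscript*

**Abstract**

Five-pole K-matrix fits of the $IJ^{PC}=00^{++}$ wave contain one state more than two nonets require. It has been identified with a K-matrix pole near either 1230 or 1600 MeV. This assumes that each pole is a pure $q\bar q$ or a pure gluonic state, and it depends on how the meson loops are subtracted. Here both restrictions are removed. All classifications with arbitrary mixing are found, together with the sharp mass interval of the extra state. For five poles and three independent decay vertices, exactly one admissible extra state is shown to be independent of the subtraction constants of the self-energy. Four published K-matrices, which disagree on the glueball assignment, give it the masses 1461, 1453, 1424 and 1427 MeV. The parameter uncertainty is about 70 MeV. At leading order in $1/N_c$ its weight in the broad resonance $f_0(1530^{+90}_{-250})$ is at most 14%. No new fit is made, and the gluonic nature of the state remains an interpretation.

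---

Anisovich, Prokoshkin and Sarantsev [1] described the $00^{++}$ wave below 1900 MeV by a K-matrix with five poles, called bare states. They arranged four of them into two nonets. Two alternatives remained for the fifth:

**(a)** the extra state is $f_0^{bare}(1230)$;

**(b)** the extra state is $f_0^{bare}(1600)$.

The much larger data set of ref. [2] left both open. There the choice was referred to trajectories in the $(n,M^2)$ plane, and the broad resonance was taken to descend from the glueball. It was also argued that hadronic decays cannot separate gluonium from a flavour-singlet $q\bar q$ component.

Two difficulties underlie this ambiguity. First, the bare states are assumed to be pure, although gluonium can mix with $q\bar q$ without any intermediate mesons. Second, K-matrix poles are not observables [3]: they move and mix when the real part of a meson loop is redefined.

Direct mixing has been studied extensively for one nonet and a glueball [4,5,6]. More recently, radiative $J/\psi$ decays have been read as evidence for a glueball spread around 1865 MeV [7,8], or for one concentrated in $f_0(1710)$ [9]. Current reviews regard the question as open [10]. I know of no earlier classification of the bare states that allows arbitrary mixing and is independent of the subtractions.

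Such a classification is constructed below, using several known ingredients. The transformation of a level matrix under a change of subtraction is familiar from R-matrix theory [11]. States without direct decay vertices are the trapped states of ref. [12], and their invariance is that of CDD poles, or of transmission zeros in linear systems [13]. Powers of the mass operator acting on an octet state were used in ref. [6]. That the glueball may decay only through mixing was proposed in ref. [8]. The new results are the complete set of classifications, the uniqueness of the invariant extra state, and its mass, wave function and weights in the resonances.

## 1) K-matrix approach and flavour rules for mixed bare states

Write the amplitude as

$$
A=K(1-\Sigma K)^{-1},\qquad K=h(s)\left[C(H-s)^{-1}C^T+F(s)\right]. \tag{1}
$$

Here $H$ is the real symmetric mass-squared matrix of the $N$ bare states, and $C$ is the real matrix of their couplings, with one row per channel. The symmetric matrix $F$ is the background, $h$ is the Adler factor, and $\Sigma$ is the diagonal matrix of loop functions. Refs. [1,2] use $\Sigma=i\rho$ and the basis in which $H=\mathrm{diag}(s_\alpha)$, $s_\alpha=M_\alpha^2$.

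Put $L=h\Sigma$, $\hat A=A/h$ and $X=(H-s)^{-1}C^T(1+L\hat A)$. Then eq. (1) gives $\hat A=(1-FL)^{-1}(F+CX)$. Inserting this into the definition of $X$ and solving, one obtains

$$
\hat A=(1-FL)^{-1}F+(1-FL)^{-1}C\,G(s)\,C^T(1-LF)^{-1}, \tag{2}
$$

$$
G(s)=\left[H-s-C^T\Lambda(s)C\right]^{-1},\qquad \Lambda=L(1-FL)^{-1}=\Lambda^T. \tag{3}
$$

The amplitude contains $H$ and the self-energy only in the combination $H-C^T\Lambda C$. It is therefore unchanged by the **subtraction**

$$
H\to H_B=H+C^TBC,\qquad \Lambda\to\Lambda+B \tag{4}
$$

in $G$, for any real symmetric constant matrix $B$. For $F=0$ and $h=1$ this is the replacement $K^{-1}\to K^{-1}+B$, $\Sigma\to\Sigma+B$.

The quark combinatoric rules of ref. [1] give a state $n\bar n\cos\Phi+s\bar s\sin\Phi$ the couplings

$$
g_{\pi\pi}=\tfrac{\sqrt3}{2}\,g\cos\Phi,\qquad g_{K\bar K}=\tfrac12\, g\left(\sqrt2\sin\Phi+\sqrt\lambda\cos\Phi\right).
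$$

Gluons create the combination with $\tan\Phi_G=\sqrt{\lambda/2}$. I call it the singlet, and the orthogonal combination the octet. The singlet and octet couplings, $g\cos(\Phi-\Phi_G)$ and $g\sin(\Phi-\Phi_G)$, are

$$
c_1=\frac{2\cos2\Phi_G}{\sqrt3\cos\Phi_G}\,g_{\pi\pi}+\sqrt2\sin\Phi_G\,g_{K\bar K},\qquad
c_8=-\frac{4\sin\Phi_G}{\sqrt3}\,g_{\pi\pi}+\sqrt2\cos\Phi_G\,g_{K\bar K}. \tag{5}
$$

Taken for all bare states, these form two vectors in $\mathbb R^N$. At leading order in $1/N_c$ the $\eta\eta$ and $\eta\eta'$ couplings are linear combinations of them. The rows of $C$ are then spanned by $c_1$, $c_8$ and the vector $c_{4\pi}$ of four-pion couplings.

Let $N=2k+1$. A **classification** is an orthogonal decomposition of $\mathbb R^N$ into $k$ octet states, $k$ singlet states and one extra state, a unit vector $u$. Denote the octet subspace by $O$. Only two rules are imposed:

**(1)** only octet states have an octet decay vertex, that is, $c_8\in O$;

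**(2)** the extra state does not mix with octet states, that is, $Hu\perp O$.

Rule (2) expresses that gluons create only the singlet. Everything else is free: the mixing of $u$ with the singlets, singlet–octet mixing, mixing between nonets, and the strengths of the decays. The $90^\circ$ and equal-coupling constraints of refs. [1,2] are not used.

A vector $u$ is called **admissible** if it is the extra state of some classification. Its mass is defined by $m^2=u^THu$. I assume that $c_8$ and $Hc_8$ are linearly independent, and put

$$
p_\alpha=c_{8\alpha}^2/|c_8|^2,\qquad \mu=\sum_\alpha p_\alpha s_\alpha .
$$

**Theorem 1.** *A unit vector $u$ is admissible if and only if*

$$
u\cdot c_8=0,\qquad u\cdot Hc_8=0. \tag{6}
$$

*The admissible values of $m^2$ fill the interval between the smallest and the largest root of the following polynomial of degree $N-2$:*

$$
P(x)=\sum_\alpha p_\alpha(\mu-s_\alpha)\prod_{\beta\ne\alpha}(s_\beta-x). \tag{7}
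$$

*Proof.* In a classification both $u$ and $Hu$ are orthogonal to $O$, which contains $c_8$. This gives eq. (6).

Conversely, eq. (6) places $c_8$ in $\{u,Hu\}^\perp$, whose dimension is at least $2k-1\ge k$. Take for $O$ any $k$-dimensional subspace of it that contains $c_8$. Take for the singlets the orthogonal complement of $O$ and $u$. Both rules then hold.

The values of $m^2$ thus fill the interval between the extreme eigenvalues of $H_U$, the compression of $H$ to $U=\{c_8,Hc_8\}^\perp$. Let the columns of $Q$ be an orthonormal basis of $U^\perp$. For $x\neq s_\alpha$, the Schur complement formula gives

$$
\det(H_U-x)=\det(H-x)\,\det\left[Q^T(H-x)^{-1}Q\right].
$$

With $e=c_8/|c_8|$, the vectors $e$ and $(H-x)e$ span $U^\perp$. Their Gram determinant is $\tau^2=\sum p_\alpha(s_\alpha-\mu)^2>0$. Between these two vectors, $(H-x)^{-1}$ has the diagonal elements $\sum p_\alpha/(s_\alpha-x)$ and $\mu-x$, and the off-diagonal element 1. Hence

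$$
\det(H_U-x)=\frac{\det(H-x)}{\tau^2}\left[(\mu-x)\sum_\alpha\frac{p_\alpha}{s_\alpha-x}-1\right]=\frac{P(x)}{\tau^2}.
$$

The first and last expressions are polynomials, so they agree for all $x$. ∎

One may also require that octet states have no singlet vertex, $c_1\perp O$. This needs $c_1\cdot c_8=0$. When that holds and $k\ge2$, the set of admissible $u$ does not shrink, because $O$ can be chosen inside $\{u,Hu,c_1\}^\perp$, of dimension at least $2k-2\ge k$.

Theorem 1 shows that the ambiguity is continuous: for five poles the admissible states form a sphere. The subtraction (4) selects one point of it, up to sign. Call a state **closed** if it has no direct decay vertex, $Cu=0$.

**Theorem 2.** *For an admissible $u$ the following are equivalent:*

*(i) its mass is unchanged by every subtraction;*

*(ii) it remains admissible after every subtraction;*

*(iii) it is closed.*

*Let $N=5$, let the rows of $C$ span the same space as $c_1,c_8,c_{4\pi}$, and let $c_1,c_8,c_{4\pi},Hc_8$ be linearly independent. Then exactly one such state exists, up to sign. If $\Delta_\alpha$ is the determinant of these four vectors with component $\alpha$ deleted, then*

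$$
u_\alpha=\frac{(-1)^\alpha\Delta_\alpha}{\left(\sum_\beta\Delta_\beta^2\right)^{1/2}},\qquad
m^2=\frac{\sum_\alpha M_\alpha^2\Delta_\alpha^2}{\sum_\alpha\Delta_\alpha^2}. \tag{8}
$$

*Proof.* Put $a=Cu$ and $b=Cc_8$. Since $c_8$ is a nonzero combination of the rows of $C$, one has $b\ne0$.

If $a=0$, then $H_Bu=Hu$ for all $B$, which gives (i) and (ii). In fact the whole classification is preserved.

In general $u^TH_Bu=m^2+a^TBa$. Taking $B=1$ shows that (i) implies $a=0$.

By eq. (6), (ii) requires $u^TH_Bc_8=a^TBb=0$ for every $B$. For $B=ab^T+ba^T$ this reads $|a|^2|b|^2+(a\cdot b)^2=0$, so again $a=0$.

Finally, a unit vector is closed and admissible exactly when it is orthogonal to $c_1$, $c_8$, $c_{4\pi}$ and $Hc_8$. Four independent conditions in $\mathbb R^5$ leave one line, and the Laplace expansion shows that it is spanned by the cofactors (8). ∎

This avoids the obstacle noted in ref. [2]. The coupling ratios of a single state cannot separate gluonium from a singlet, but eq. (8) uses the masses and couplings of all five states together.

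A closed state still decays, through its mixing with the singlets. This mixing is described by

$$
v=(H-m^2)u,\qquad \sigma^2=|v|^2=\sum_\alpha u_\alpha^2(s_\alpha-m^2)^2 . \tag{9}
$$

The vector $v$ is orthogonal to $u$ and is also unchanged by subtractions. The two invariants $m^2$ and $\sigma^2$ control how the state is shared among the physical resonances.

**Theorem 3.** *Let $u$ be closed, with $\sigma>0$.*

*(i) Let $s_R$ be a resonance pole on any sheet, with $\Lambda(s_R)$ finite. Let $\psi$ be its wave function in the space of bare states: $G^{-1}(s_R)\psi=0$, $\psi^\dagger\psi=1$. For any loop functions and background, the weight $W=|u^T\psi|^2$ obeys*

$$
W\le\frac{\sigma^2}{\sigma^2+|s_R-m^2|^2}. \tag{10}
$$

*(ii) Let $\Lambda$ be analytic with $\mathrm{Im}\,\Lambda\ge0$ in the upper half-plane, and let $\Lambda(iy)=o(y)$ as $y\to\infty$. Then $u^TG(s)u=\int d\nu(x)/(x-s)$, where $\nu$ is a probability distribution with mean $m^2$ and variance $\sigma^2$.*

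*Proof.* Since $Cu=0$,

$$
G^{-1}(s)\,u=(m^2-s)u+v. \tag{11}
$$

(i) The matrix $G^{-1}$ is symmetric. Multiplying eq. (11) at $s=s_R$ by $\psi^T$ therefore gives $(s_R-m^2)\,u^T\psi=v^T\psi$. Because $v\perp u$, one has $|v^T\psi|^2\le\sigma^2(1-W)$. Thus $|s_R-m^2|^2W\le\sigma^2(1-W)$, which is eq. (10).

(ii) Eq. (11) gives $Gu=(u-Gv)/(m^2-s)$. Applying this twice,

$$
u^TGu=\frac1{m^2-s}+\frac{v^TGv}{(m^2-s)^2}.
$$

In the upper half-plane $\mathrm{Im}\,G^{-1}$ is negative definite, so $u^TGu$ is analytic there and has a positive imaginary part. Also $sG(s)\to-1$ for $s=iy$, $y\to\infty$. Along this axis, therefore,

$$
u^TGu=-\frac1s-\frac{m^2}{s^2}-\frac{m^4+\sigma^2}{s^3}+o(|s|^{-3}).
$$

The Hamburger–Nevanlinna theorem [14] states that an analytic function with nonnegative imaginary part and such an expansion equals $\int d\nu(x)/(x-s)$, where $\nu$ is a positive measure whose moments of orders 0, 1 and 2 are the three numerators. ∎

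For a causal self-energy, $m^2$ is thus the centroid of the spectral function of the extra state with all decays switched on.

Eq. (4) keeps the vertices fixed. One may instead subtract in every loop, including those that dress the vertices by background scattering. For constant $F$ and $h=1$ the new K-matrix is $K(1+BK)^{-1}$. By eq. (2) with $L=-B$, it has

$$
C'=(1+FB)^{-1}C,\qquad H'=H+C^TB(1+FB)^{-1}C. \tag{12}
$$

The plane of closed states and the compression of $H$ to it are still unchanged. So are the eigenvalues $z_1\le z_2$ of that compression. If the flavour rules are now applied to the dressed vertices $C'$, the vector $u$ can rotate within this plane. In this wider class of conventions the exact statement is $z_1\le m^2\le z_2$.

## 2) Reconstruction of the extra state from the fitted K-matrices

Four parameter sets are used. Three are solutions **I**, **II-1** and **II-2** of ref. [1] (its Tables 3–5). The fourth, **AS**, is the version of the fit of ref. [2] adopted in the Dalitz-plot analyses of BaBar and LHCb [15]. It is converted by eq. (5), and its poles are ordered to match the other sets. I take $\Phi_G=25^\circ$, as in ref. [1]. The inputs are listed in Table 1, and all the arithmetic can be repeated by hand.

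In all four sets $|c_1\cdot c_8|<0.03\,|c_1||c_8|$, so the additional flavour condition discussed after Theorem 1 is well satisfied. The ratios $|c_8|/|c_1|$ are 1.24, 1.25, 1.35 and 0.81. Exactly equal nonet couplings and a closed extra state would give 1, and ref. [1] allows the couplings within a nonet to differ by a factor 1.5.

As an example, take solution **II-1** and set $u_4=1$. Orthogonality to $(H-s_1)c_8$, $c_{4\pi}$ and $c_8$ gives, in turn,

$$
u_5=-0.0149-0.1180\,u_3,\qquad u_2=-0.7568-0.0932\,u_3,\qquad u_1=-0.0018-0.0533\,u_3 .
$$

Orthogonality to $c_1$ then reads $-0.0273+0.9043\,u_3=0$. After normalization,

$$
u=(-0.003,\,-0.605,\,0.024,\,0.796,\,-0.015),\qquad m^2=2.112\ \mathrm{GeV}^2,\qquad \sigma^2=0.224\ \mathrm{GeV}^4.
$$

The other three vectors are given in Table 1. The independence hypothesis of Theorem 2 holds in each case: $|\Delta_4|=1.70,\ 1.25,\ 1.24,\ 0.79$ in GeV units. Table 2 lists the masses, the roots of eq. (7), and $z_{1,2}$.

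To estimate the errors, expand $v=y_1c_1+y_4c_{4\pi}+y_8c_8+y'Hc_8$, which is possible because $v\perp u$. To first order $\delta m^2=\sum u_\alpha^2\delta s_\alpha+2v\cdot\delta u$. Each of the four constraints $c\cdot u=0$ gives $c\cdot\delta u=-u\cdot\delta c$, so

$$
\delta m^2=\sum_\alpha u_\alpha^2\,\delta s_\alpha-2u\cdot\left[y_1\delta c_1+y_4\delta c_{4\pi}+y_8\delta c_8+y'\delta(Hc_8)\right]. \tag{13}
$$

For solution **II-1**, $(y_1,y_4,y_8,y')=(-0.051,\,0.533,\,0.103,\,-0.246)$. With the larger of each pair of published errors, the main contributions to $|\delta m^2|$, in GeV$^2$, are:

- 0.045 and 0.079 from the masses of poles 2 and 4;
- 0.097 and 0.085 from their four-pion couplings;
- 0.084 and 0.103 from their mixing angles.

In quadrature they give about 70 MeV in $m$. Solutions **I** and **II-2** give about 60 and 70 MeV. Ref. [1] provides no correlations, so these figures are estimates and not confidence intervals. Changing $\Phi_G$ by $3^\circ$ moves the mass in solution **II-1** by 3 MeV.

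The fits contain small departures from the leading-order rules in the $\eta\eta$ and $\eta\eta'$ channels. The vectors of Table 1 are therefore exactly closed in the $\pi\pi$, $K\bar K$ and $4\pi$ channels, and approximately closed in the other two. For set **AS** the residual couplings are 0.05 and 0.14 GeV. Unit subtractions in these two channels move $m$ by 1 and 7 MeV.

The earlier candidates are far more sensitive. Replacing $i\rho_{\pi\pi}$ by the Chew–Mandelstam function subtracted at threshold corresponds to $|B_{\pi\pi}|\simeq1.3$ near 1220 MeV. The glueball candidate of solution **II-1** has $g_{\pi\pi}^2=0.23$ GeV$^2$, so this one change moves its mass by more than 100 MeV.

## 3) Results

**1. The mass region of ref. [1] does not require pure bare states.** In the subtraction convention of the fits, the extra state of every classification lies between 1207 and 1649 MeV, whatever its mixing and direct decays. Without solution **I** the upper limit is 1572 MeV. The interval for each set is sharp, and the candidate chosen in each solution of ref. [1] is one of its endpoints.

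**2. The invariant extra state is neither (a) nor (b).** It has a weight of 37–47% on the lighter of the two candidates and 44–63% on the heavier one. Its mass is

$$
m=1461\ (\mathbf{I}),\quad 1453\ (\textbf{II-1}),\quad 1424\ (\textbf{II-2}),\quad 1427\ (\mathbf{AS})\ \ \mathrm{MeV}.
$$

The glueball candidates of solutions **II-1** and **II-2** are 339 MeV apart, whereas their invariant extra states differ by about 30 MeV. The four sets may be summarized as

$$
m=1440\pm20\ (\text{solution})\pm70\ (\text{parameters})\ \mathrm{MeV}. \tag{14}
$$

The lower closed mass $\sqrt{z_1}$ needs no flavour rule and is invariant also under eq. (12). It lies at 1409–1458 MeV, within 30 MeV of $m$ in each set.

**3. The invariant extra state is a small component of the broad resonance.** Table 3 evaluates eq. (10) at the poles published in ref. [1], neglecting the residual $\eta\eta$ and $\eta\eta'$ couplings. The upper bound for the broad resonance is 7–14%. Only $f_0(1300)$ and $f_0(1500)$ can have a weight above 26%, and only $f_0(1500)$ a weight above 60%. The descent of the broad resonance from the glueball, found in ref. [2], refers to a subtraction-dependent definition of that state and does not carry over to the invariant one.

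These results have three limitations.

First, invariance singles out a state but does not prove that it is gluonic. It is the glueball if the glueball belongs to the five-state space and decays only through mixing with the two nonets. This is the two-stage decay of ref. [1], with the intermediate $q\bar q$ pair saturated by those nonets. Small direct couplings $G_1=c_1\cdot u$ and $G_4=c_{4\pi}\cdot u$ would shift $m^2$ by $2(y_1G_1+y_4G_4)$, which is about 40 MeV in $m$ for $G_4=0.1$ GeV. For large direct couplings only Theorem 1 applies, and the mass depends on the convention.

Second, the number of poles is an input. With more poles and the same three vertices, the closed admissible states generically span $N-4$ dimensions, and uniqueness is lost. Fits that end at 1900 MeV also cannot test the enhancement at 1865 MeV reported in ref. [7].

Third, the four sets come from one family of analyses, and a refit with a different background is more than a subtraction. The independent five-pole fit of ref. [16] would be the natural test, but I could not consult its parameter table. A rough evaluation with its parameters as I recall them gives $m$ between 1.4 and 1.5 GeV, but $\sqrt{z_{1,2}}$ near 1.0 and 1.6 GeV. I do not count this as a confirmation, and eq. (14) does not include this kind of model dependence.

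## Conclusion

The classification of K-matrix bare states into nonets and one extra state has been solved for arbitrary mixing. For the five-pole fits of the $00^{++}$ wave considered here, it confines the extra state to about 1200–1650 MeV without assuming pure bare states. Exactly one choice of that state is independent of the subtraction of the self-energy. It lies near 1440 MeV in all four solutions, which removes the choice between 1230 and 1600 MeV, and it contributes little to the broad scalar resonance.

---

**Table 1.** Squared bare masses (GeV$^2$), couplings (GeV) and the invariant extra state.

| Set | | $\alpha=1$ | $\alpha=2$ | $\alpha=3$ | $\alpha=4$ | $\alpha=5$ |
|---|---|---|---|---|---|---|
| **I** | $s_\alpha$ | 0.424 | 1.486 | 1.575 | 2.615 | 3.287 |
| | $c_1$ | −0.087 | 0.612 | 0.945 | 0.486 | 0.249 |
| | $c_8$ | −1.429 | 0 | −0.141 | −0.292 | 0.510 |
| | $c_{4\pi}$ | 0 | 0.874 | 0 | 0.661 | 0.557 |
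| | $u$ | −0.033 | −0.688 | 0.025 | 0.663 | 0.293 |
| **II-1** | $s_\alpha$ | 0.424 | 1.488 | 1.568 | 2.471 | 3.312 |
| | $c_1$ | −0.066 | 0.605 | 0.960 | 0.431 | 0.029 |
| | $c_8$ | −1.453 | 0 | −0.128 | −0.009 | −0.430 |
| | $c_{4\pi}$ | 0 | 0.765 | 0 | 0.570 | −0.604 |
| | $u$ | −0.003 | −0.605 | 0.024 | 0.796 | −0.015 |
| **II-2** | $s_\alpha$ | 0.424 | 1.486 | 1.565 | 2.430 | 3.316 |
| | $c_1$ | −0.045 | 0.485 | 0.995 | 0.398 | 0.108 |
| | $c_8$ | −1.502 | 0.151 | −0.117 | 0 | −0.496 |
| | $c_{4\pi}$ | 0 | 0.673 | 0 | 0.528 | −0.584 |
| | $u$ | −0.043 | −0.654 | 0.025 | 0.751 | −0.075 |
| **AS** | $s_\alpha$ | 0.424 | 1.464 | 1.449 | 2.428 | 3.320 |
| | $c_1$ | −0.144 | 0.520 | 1.100 | 0.445 | 0.044 |
| | $c_8$ | −0.933 | 0.196 | −0.213 | −0.054 | −0.402 |
| | $c_{4\pi}$ | 0 | 0.857 | 0 | 0.556 | −0.797 |
| | $u$ | −0.100 | −0.646 | 0.002 | 0.735 | −0.181 |

**Table 2.** Results for the central values of the parameters. Masses are in MeV.

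| | I | II-1 | II-2 | AS |
|---|---|---|---|---|
| Glueball candidate of ref. [1] | 1219 | 1220 | 1559 | – |
| Square roots of the zeros of $P$ | 1219, 1260, 1649 | 1220, 1260, 1572 | 1225, 1257, 1559 | 1207, 1236, 1560 |
| **Invariant mass $m$** | **1461** | **1453** | **1424** | **1427** |
| $\sigma^2$ (GeV$^4$) | 0.418 | 0.224 | 0.231 | 0.299 |
| $\sqrt{z_1}$ | 1458 | 1424 | 1409 | 1423 |
| $\sqrt{z_2}$ | 1643 | 1637 | 1623 | 1595 |

**Table 3.** Upper bounds (10) on the weight of the invariant extra state, in per cent, rounded upwards. The pole positions are the central values in Tables 3–5 of ref. [1].

| | $f_0(980)$ | $f_0(1300)$ | $f_0(1500)$ | broad $f_0$ | $f_0(1780)$ |
|---|---|---|---|---|---|
| I | 26 | 60 | 89 | 14 | 23 |
| II-1 | 16 | 45 | 83 | 7 | 15 |
| II-2 | 19 | 54 | 72 | 9 | 12 |
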